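# Wishart correlation matrices at general Dyson index: the exact one-point function and the least number of integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-point function of the Wishart ensemble with arbitrary correlations for every rational Dyson index $\beta=2a/b$, with $a,b$ coprime. The result is an absolutely convergent $b$-fold integral of a finite sum. It contains the twofold integral of Recher, Kieburg, Guhr and Zirnbauer for real matrices, and it is elementary for every even $\beta$. We also prove optimality among formulas in which the empirical eigenvalues enter through a product, as they do in the supersymmetry method. For matrices of any fixed dimension $p\ge 2kb$, the $k$-point function requires exactly $kb$ integrations. For irrational $\beta$ at least $\lfloor p/2\rfloor$ are required, so no such formula of fixed dimension exists.

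## 1 Introduction

The correlated Wishart ensemble models the sample correlation matrix of $p$ time series of length $n$ [2]. For complex data ($\beta=2$) its eigenvalue density, or one-point function, is elementary [3, 4]. For real data ($\beta=1$), Recher, Kieburg, Guhr and Zirnbauer [1] used supersymmetry to reduce it to a twofold integral. They left open whether this integral can be carried out further. Later work gave a fourfold integral for real matrices with two-sided correlations [5] and supermatrix integrals for the higher correlation functions [6].

The ensemble exists for every $\beta>0$ [7, 8], but supermatrices are tied to $\beta=1,2,4$. Without correlations, the density at even $\beta$ is a $\beta$-fold integral [9, Ch. 13], and ratios of characteristic polynomials at general $\beta$ are infinite series of super-Jack polynomials [10]. With correlations, we know of no earlier integral of fixed dimension for the density outside the three classical cases.

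We determine for which $\beta$ such an integral exists and how small its dimension can be. Theorem 1 gives an explicit $b$-fold integral for every $\beta=2a/b$. Theorem 2 shows that $b$ is minimal within a class containing the formulas of [1], and that irrational $\beta$ admits no bounded dimension in this class. In particular, the twofold integral of [1] cannot be replaced by a single one of this kind when $p\ge4$. The same theorem treats all $k$-point functions.

Several ideas come from elsewhere. The truncation of Jack expansions at rational coupling underlies Ha's correlation functions of the Calogero–Sutherland model [11]. Our substitutes for the Laplacian on supermatrices are the deformed Calogero–Moser operators [12, 13]. Our substitute for Grassmann integration is a version of the shift operator of Berest and Chalykh [14], whose construction we adapt in Secs. 3.2 and 3.3.

Sec. 2 fixes the notation. Sec. 3 replaces the ensemble by two sets of variables and decouples them. We obtain the one-point function in Sec. 4, prove optimality in Sec. 5, and summarize in Sec. 6.

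## 2 Formulating the problem

The ensemble is recalled in Sec. 2.1 and the generating functions in Sec. 2.2. Throughout, $\theta=\beta/2$ and $\Delta$ is the Vandermonde determinant.

### 2.1 Ensemble of Wishart correlation matrices

Let $p\le n$ be positive integers and let $\Lambda=\mathrm{diag}(\Lambda_1,\dots,\Lambda_p)>0$ contain the empirical eigenvalues. Start from $\lambda=0\in\mathbb R^n$. For $j=1,\dots,p$, replace $\lambda$ by the spectrum of $\mathrm{diag}(\lambda)+\Lambda_jvv^T$, where the $\beta v_i^2$ are new independent $\chi^2_\beta$ variables at each step.

For $\beta=1,2,4$ this adds the rows of the Gaussian data matrix $W$ one at a time and produces the spectrum of $W^\dagger W$, normalized as in [1]. For every $\beta>0$, the $p$ nonzero entries of $\lambda$ have a joint density proportional to

$$|\Delta(\lambda)|^{\beta}\prod_{j=1}^p\lambda_j^{\theta(n-p+1)-1}\;{}_0F_0(-\theta\lambda,\Lambda^{-1}),\tag{1}$$

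see [8, Theorem 3]. Here ${}_0F_0$ is the hypergeometric function of two matrix arguments. For $\Lambda=1$ it equals $e^{-\theta\sum\lambda_j}$. The one-point function $S_\beta(x)$ is the density of a uniformly chosen nonzero entry.

Let $P_\kappa$ be the Jack polynomials with parameter $1/\theta$, and let $Q_\kappa\propto P_\kappa$ be the dual basis [15, Sec. VI.10]. The Laplace transform formula for Jack polynomials [16; 17, Theorem 3.5] states that under (1)

$$\mathbb E\,P_\kappa(\lambda)=(n)_\kappa P_\kappa(\Lambda),\qquad (y)_\kappa:=\prod_{(i,j)\in\kappa}\Big(y-i+1+\frac{j-1}{\theta}\Big).\tag{2}$$

### 2.2 Generating functions

Write $\tau_m$ for the $m$-th power sum. For $w\notin[0,\infty)$ define

$$\Phi(w)=\mathbb E\sum_{i=1}^n\frac1{1-w\lambda_i}.\tag{3}$$

Its asymptotic expansion at $w=0$ has the coefficients $\omega_m=\mathbb E\,\tau_m(\lambda)$, with $\omega_0=n$. Stieltjes inversion gives

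$$S_\beta(x)=\frac1{\pi px}\,\mathrm{Im}\,\Phi(x^{-1}+\mathrm i0),\qquad x>0.\tag{4}$$

The ring $\mathrm{Sym}=\mathbb C[\tau_1,\tau_2,\dots]$ is graded by $\deg\tau_m=m$. It is freely generated by the coefficients $g_1,g_2,\dots$ of

$$g(x)=\sum_{m\ge0}g_mx^m=\exp\Big(\theta\sum_{m\ge1}\frac{\tau_mx^m}m\Big).\tag{5}$$

The Cauchy identity [15] reads

$$\Pi:=\prod_{j=1}^pg(w\Lambda_j)=\sum_{m\ge0}w^mf_m,\qquad f_m=\sum_{|\kappa|=m}Q_\kappa(\Lambda)P_\kappa .\tag{6}$$

## 3 Passing to two sets of variables

In Sec. 3.1 the ensemble average is expressed through a differential operator $B$. After a local analysis in Sec. 3.2, we construct the shift operator in Sec. 3.3 and use it to decouple $B$ in Sec. 3.4. In this section the number $\theta>0$ and the integers $a,b\ge0$ are unrelated.

### 3.1 Ensemble average

Let $t=(r_1,\dots,r_b,s_1,\dots,s_a)$. Set $c_\mu=\theta$ if $t_\mu$ is an $r$, and $c_\mu=-1$ if it is an $s$. For an affine function $v$ put

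$$K_v=\sum_\mu\frac\theta{c_\mu}v(t_\mu)\partial_\mu^2+\sum_{\mu<\nu}\frac{v(t_\mu)+v(t_\nu)}{t_\mu-t_\nu}\,(c_\nu\partial_\mu-c_\mu\partial_\nu).\tag{7}$$

We write $L$ for the choice $v=1$ and $K$ for $v(x)=x$. Further,

$$T_r=\sum_i\partial_{r_i},\quad T_s=\sum_l\partial_{s_l},\quad T=T_r+T_s,\quad B=\theta^{-1}K+nT.$$

A superscript $0$ means that all terms coupling an $r$ to an $s$ are deleted. Thus $L^0=L_r+L_s$ and $B^0=B_r+B_s$.

We evaluate symmetric functions by

$$\tau_k=\sum_ir_i^k-\theta^{-1}\sum_ls_l^k,\qquad N:=\tau_0=b-a/\theta,\tag{8}$$

so that $g(x)=\prod_l(1-xs_l)\prod_i(1-xr_i)^{-\theta}$. The chain rule and the identity $\theta-c_\mu^2=(1-\theta)c_\mu$ show that $B$ acts on polynomials in the $\tau_k$ as

$$\begin{aligned}B={}&\frac1\theta\sum_{k,l\ge1}kl\,\tau_{k+l-1}\frac{\partial^2}{\partial\tau_k\partial\tau_l}\\&+\sum_{k\ge1}k\Big[\sum_{m=1}^{k-1}\tau_m\tau_{k-1-m}+\Big(n+(k-1)\frac{1-\theta}\theta\Big)\tau_{k-1}\Big]\frac\partial{\partial\tau_k}.\end{aligned}\tag{9}$$

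This defines $B$ on $\mathrm{Sym}$ for arbitrary parameters $N$ and $n$. It lowers the degree by one, and $B\tau_1=nN$. Define a linear functional by $I_Nf=B^mf/m!$ for $f$ homogeneous of degree $m$. Its values are polynomials in $N$ and $n$.

For integers $n\ge b$ consider the weights

$$u(r)=|\Delta(r)|^{2\theta}\prod_ir_i^{\theta(n-b+1)-1}e^{-\theta r_i},\qquad \tilde u(s)=|\Delta(s)|^{2/\theta}\prod_ls_l^{-n}e^{s_l}.\tag{10}$$

The first lives on $\mathbb R_+^b$, the second on the torus $|s_l|=1$ with normalized Haar measure. If $E_r,E_s$ are the Euler operators, then

$$B_r-E_r=\frac1{\theta u}\sum_i\partial_{r_i}\,r_iu\,\partial_{r_i},\qquad B_s-E_s=-\frac1{\tilde u}\sum_ls_l\partial_{s_l}\,\tilde u\,\partial_{s_l}.\tag{11}$$

Integration by parts against polynomials produces no boundary terms.

Taking $a=0$, we see that $I_b$ is the normalized average with weight $u$. Formula (2) with $\Lambda=1$ then gives $I_NP_\kappa=(n)_\kappa P_\kappa(1^N)$ for integers $n\ge N\ge1$, hence identically. Combining this with (2) and (6) yields the duality

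$$I_N\Pi=\mathbb E\exp\Big(\theta N\sum_{m\ge1}\frac{w^m\tau_m(\lambda)}m\Big)\tag{12}$$

between formal series in $w$. For $m\ge1$, $B^{m-1}f_m$ is a multiple of $\tau_1$. Comparing the terms linear in $N$ in (12) determines this multiple:

$$B^{m-1}f_m=\frac{\theta\,(m-1)!}{n}\,\omega_m\,\tau_1\qquad\text{at }N=0.\tag{13}$$

### 3.2 Behavior at the walls

A wall is a hyperplane $t_\mu=t_\nu$. It is *mixed* if it joins an $r$ to an $s$, and *pure* otherwise. We work near a point lying on exactly one wall.

At a mixed wall, call the two variables $r,s$ and put $\nabla=\partial_r+\theta\partial_s$. Let $\mathcal Q$ be the ring of holomorphic germs $F$ with $\nabla F=(r-s)F_1$ and $F_1$ holomorphic. It contains all $\tau_k$.

The operator $K_v$ preserves $\mathcal Q$. Indeed, its terms coupling $r,s$ to a third variable $t_\nu$ are multiples of

$$y(r)\partial_r+y(s)\partial_s\quad\text{and}\quad(\theta y(r)-y(s))\partial_\nu,\qquad y(x)=\frac{v(x)+v(t_\nu)}{x-t_\nu}.$$

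Both preserve $\mathcal Q$, as do the terms free of $r,s$. The remaining part of $K_vF$ is

$$v(r)\partial_r^2F-\theta v(s)\partial_s^2F-(v(r)+v(s))F_1 .$$

Applying $\nabla$ and restricting to the wall gives

$$2v\nabla F_1+(1+\theta)v'F_1-\nabla[(v(r)+v(s))F_1]=0 .$$

At a pure wall, write the two variables as $y\pm x$. Put $\theta'=\theta$ for two $r$'s and $\theta'=1/\theta$ for two $s$'s. Both $K_v$ and $K_v^0$ are a multiple of $v(y)(\partial_x^2+2\theta'x^{-1}\partial_x)$, plus terms built from $x\partial_x$, tangential derivatives and holomorphic coefficients even in $x$. They therefore preserve the space $\mathcal H$ of holomorphic germs even in $x$, and also $x^{1-2\theta'}\mathcal H$.

Consider differential operators with rational coefficients whose poles lie on the walls. We call such an operator *admissible* if it maps $\mathcal Q$ to holomorphic germs at the mixed walls, and preserves $\mathcal H$ and $x^{1-2\theta'}\mathcal H$ at the pure walls. Give $t_\mu$ degree $1$ and $\partial_\mu$ degree $-1$. For irrational $\theta$, every nonzero homogeneous admissible operator $X$ satisfies

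$$\deg X\ge-\operatorname{ord}X-ab.\tag{14}$$

To prove this, use linear coordinates $(x,y)$ in which the wall is $x=0$. At a mixed wall choose them with $\partial_x=\nabla$, which is possible since $\theta\ne1$. Expand

$$X=\sum_kx^kA_k(x\partial_x),$$

where $A_k(e)$ is a polynomial in $e$ whose coefficients are differential operators in $y$. Apply $X$ to $x^e$ times a function of $y$, and let $k<0$.

At a mixed wall, $A_k(e)=0$ for the integers $0\le e<-k$ other than $1$. These are at least $-k-1$ roots. At a pure wall, $A_k$ vanishes at the even integers $0\le e<-k$ and at their shifts by $1-2\theta'$. These are at least $-k$ distinct roots.

Each root splits off a factor $x\partial_x-e$, whose symbol is divisible by $x$. So the principal symbol $\sigma(X)$ has at most simple poles at the mixed walls and none at the pure walls. With $R=\prod_{i,l}(r_i-s_l)$, the product $R\,\sigma(X)$ is thus a nonzero polynomial. Its degree in $t$ is $ab+\deg X+\operatorname{ord}X$, which proves (14).

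### 3.3 The shift operator

Define

$$\mathcal D=\frac1{2^{ab}}\sum_{j=0}^{ab}\frac{(L^0)^j(-L)^{ab-j}}{j!\,(ab-j)!}.\tag{15}$$

This operator is independent of $n$, $p$ and $\Lambda$. It has degree $-2ab$ and is admissible by Sec. 3.2.

Equivalently, $\mathcal D=X_{ab}/((-2)^{ab}(ab)!)$, where $X_0=1$ and $X_{k+1}=X_kL-L^0X_k$. Both $L$ and $L^0$ commute with $T$, and $[L,\tau_1]=[L^0,\tau_1]=2T$. By induction, $\mathcal D$ commutes with $T$ and with $\tau_1$.

Since $L-L^0$ has order one, $X_k$ has order at most $k$. Let $\sigma_k$ be its symbol of order $k$, with $\xi_i,\eta_l$ dual to $r_i,s_l$. Put $\mathfrak d=\sum\xi_i\partial_{r_i}-\theta\sum\eta_l\partial_{s_l}$. The symbol of $L-L^0$ is $-2\mathfrak dR/R$, so the recursion gives $R\sigma_{k+1}=-2\mathfrak d(R\sigma_k)$. Hence $\mathcal D$ has order $ab$ and

$$\sigma(\mathcal D)=\prod_{i,l}\frac{\xi_i+\theta\eta_l}{r_i-s_l}.\tag{16}$$

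We next show that

$$\mathcal DK=(K^0+2aT_r-2\theta bT_s)\,\mathcal D .\tag{17}$$

The operator $\mathcal DK-K^0\mathcal D=[\mathcal D,K^0]+\mathcal D(K-K^0)$ has order at most $ab+1$. Its symbol of that order is $\sigma(\mathcal D)$ times

$$\sum_{i,l}\Big[\xi_i-\theta\eta_l+\frac{2(r_i\xi_i+\theta s_l\eta_l)}{r_i-s_l}-\frac{(r_i+s_l)(\xi_i+\theta\eta_l)}{r_i-s_l}\Big]=2a\sum_i\xi_i-2\theta b\sum_l\eta_l .$$

The last term in the bracket comes from $K-K^0$, the others from the commutator. The difference of the two sides of (17) is therefore admissible, of order at most $ab$ and of degree $-2ab-1$. By (14) it vanishes for irrational $\theta$, and by continuity for all $\theta>0$.

### 3.4 Decoupling

We now regard $n$ as a free parameter and set

$$\gamma=\theta(n-N+1)-1,\qquad\delta=\prod_ir_i^\gamma\prod_ls_l^{-\gamma/\theta},\qquad\delta_0=\delta\prod_ir_i^{-a}\prod_ls_l^{-b}.\tag{18}$$

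Direct differentiation gives

$$\theta\,\delta B\delta^{-1}=K+(\theta n-2\gamma)T+\gamma\Big(\frac{\gamma+1-\theta}\theta+N-n\Big)\sum_\mu\frac{c_\mu}{t_\mu},\tag{19}$$

and the last term vanishes by the choice of $\gamma$. For the $r$'s alone and the $s$'s alone, $\gamma$ is replaced by $\gamma-a$ and $\gamma+\theta b$, respectively. Hence

$$\theta\,\delta_0B^0\delta_0^{-1}=K^0+2aT_r-2\theta bT_s+(\theta n-2\gamma)T .$$

By (17), the operator $\mathcal Pf=\delta_0^{-1}\mathcal D(\delta f)$ satisfies

$$\mathcal PB=B^0\mathcal P,\qquad\mathcal P(\tau_1f)=\tau_1\mathcal Pf.\tag{20}$$

Let $f\in\mathrm{Sym}$ be homogeneous of degree $m$. We claim that $\mathcal Pf$ is a homogeneous polynomial of degree $m$, symmetric in the $r$'s and in the $s$'s.

Near a generic point of a wall, $\delta f$ lies in $\mathcal Q$ or $\mathcal H$. So the rational function $\mathcal Pf$ has no pole on a wall and is a symmetric Laurent polynomial. If a symmetric Laurent polynomial has a pole of order $k\ge1$ at $t_\mu=0$, then $B^0$ raises this order by one. The leading coefficient is multiplied by $k(\mathrm{const}-n)$, which is nonzero for $n$ outside a countable set. But $(B^0)^{m+1}\mathcal Pf=\mathcal PB^{m+1}f=0$. Thus there is no pole for generic $n$. The coefficients are polynomials in $n$, so the claim holds for all $n$.

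In particular $\mathcal P1$ is a constant. We show that

$$\mathcal P1=\prod_{i=0}^{b-1}\prod_{j=0}^{a-1}(j-\theta i-\gamma).\tag{21}$$

We use the Dunkl operators [18]

$$D_l=\partial_{s_l}+\theta^{-1}\sum_{k\ne l}\frac{1-\pi_{lk}}{s_l-s_k},$$

where $\pi_{lk}$ is a transposition. They commute and satisfy $[\sum D_k^2,s_l]=2D_l$. On symmetric functions $\sum D_k^2=-L_s/\theta$. On such functions, therefore,

$$Y:=D_1\cdots D_a=\frac{\mathrm{ad}(-L_s/\theta)^a(s_1\cdots s_a)}{2^aa!}$$

is a differential operator with symbol $\eta_1\cdots\eta_a$. Put $e_a=s_1\cdots s_a$. For any exponent $z$,

$$D_l\,\frac{e_a^{z}}{s_{l+1}\cdots s_a}=\Big(z+\frac{a-l}\theta\Big)\frac{e_a^{z}}{s_l\cdots s_a},\qquad\text{so}\qquad Ye_a^{z}=\prod_{j=0}^{a-1}\Big(z+\frac j\theta\Big)e_a^{z-1}.$$

We induct on $b$ at fixed $a,\gamma$ and irrational $\theta$. The case $b=0$ is trivial. Let $\mathcal D'$ be the operator (15) without $r_b$. For $F$ independent of $r_b$, let $XF$ be the coefficient of $r_b^{-a}$ in the expansion of $r_b^{-\gamma}\mathcal D(r_b^\gamma F)$ at $r_b=\infty$. This coefficient is a contour integral over $r_b$, so $X$ is admissible in the remaining variables. So is $\theta^aY\mathcal D'$.

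Both operators have degree $a-2ab$, and by (16) they have the same symbol of order $ab$. Applying (14), with $b-1$ in place of $b$, to their difference gives $X=\theta^aY\mathcal D'$. Evaluate this identity on $\delta/r_b^\gamma$. The exponent seen by $Y$ is $z=-\gamma/\theta-b+1$, so the constant gains the factor $\prod_j(j-\theta(b-1)-\gamma)$. This proves (21), and continuity extends it to rational $\theta$.

## 4 Explicit expressions for the one-point function

The general formula is derived in Sec. 4.1 and specialized in Sec. 4.2.

### 4.1 Rational Dyson index

Let $\theta=a/b$, so that $N=0$ and $\gamma=\theta(n+1)-1$. Let $n\ge\max(p,b)$ be an integer. The Selberg and Morris integrals [9, Ch. 4], in their exponential limits, give

$$\int u=\theta^{-an}\prod_{i=1}^b\frac{\Gamma(\theta(n-i+1))\Gamma(1+i\theta)}{\Gamma(1+\theta)},\qquad\oint\tilde u=\prod_{j=1}^a\frac{\Gamma(1+j/\theta)}{\Gamma(1+1/\theta)\,\Gamma(n+1+(j-1)/\theta)}.\tag{22}$$

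Write $\langle\cdot\rangle$ for the normalized average with weight $u\tilde u$. Formula (21) becomes

$$\mathcal P1=(-1)^{ab}\prod_{i=1}^b\frac{\Gamma(\theta(n+i))}{\Gamma(\theta(n-i+1))}\ne0 .$$

We put $\mathcal M=\mathcal P/\mathcal P1$, so that $\mathcal M1=1$ and $\mathcal M\tau_1=\tau_1$.

The function $h=\sum r_i-nb$ satisfies $(B_r-E_r)h=-h$. By (11), every separately symmetric homogeneous polynomial $q(r,s)$ of degree $m$ obeys

$$\langle B^0q\rangle=m\langle q\rangle,\qquad\langle h\,B^0q\rangle=(m-1)\langle hq\rangle .\tag{23}$$

The variable $\theta\sum r_i$ is Gamma distributed with shape $\theta nb$, so $\langle h\tau_1\rangle=nb/\theta$. For $m\ge1$, equations (13), (20) and (23) give

$$\langle\mathcal Mf_m\rangle=\frac{\langle\mathcal MB^mf_m\rangle}{m!}=0,\qquad\langle h\,\mathcal Mf_m\rangle=\frac{\langle h\,\mathcal MB^{m-1}f_m\rangle}{(m-1)!}=b\,\omega_m .$$

By symmetry in the $r_i$, and since $\langle r_1\rangle=n$,

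$$\langle r_1\mathcal Mf_m\rangle=\omega_m\qquad\text{for all }m\ge0.\tag{24}$$

The series $\sum\omega_mw^m$ diverges, so we must still pass from coefficients to functions. Since $\mathcal D$ has order $ab$,

$$\mathcal M\Pi=U(r,s,w)\prod_{i,j}(1-w\Lambda_jr_i)^{-\theta-ab}$$

with $U$ polynomial in $w$. The coefficients of $U$ are polynomials in $r,s$, because all $\mathcal Mf_m$ are. Consequently $\langle r_1\mathcal M\Pi\rangle$ converges absolutely and is holomorphic for $w\notin[0,\infty)$.

In the sector $|\arg(-w)|\le3\pi/4$, $|w|\le1$, we have $|1-wy|\ge2^{-1/2}$ for all $y\ge0$. There the $m$-th derivative of $r_1\mathcal M\Pi$ in $w$ is bounded by $A^{m+1}m!\,(1+\sum r_i)^{m+A}$ for some constant $A$. After enlarging $A$, its average is bounded by $A^{m+1}(m!)^2$. The same bound holds for $\Phi^{(m)}$, since $\sum\lambda_i$ is a finite sum of Gamma variables.

By (24) and Taylor's formula, the difference of the two functions is at most $2A^{m+1}m!\,|w|^m$ for every $m$. Watson's theorem [19, Sec. 8.11] says that a holomorphic function with these bounds in a sector of opening greater than $\pi$ vanishes. Hence

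$$\Phi(w)=\langle r_1\mathcal M\Pi\rangle,\qquad w\notin[0,\infty).\tag{25}$$

Finally let $\mathrm{Im}\,w>0$. Write $r$ as a radius times a point of the simplex, and rotate the radius by the angle $\pi/4$. No singularity is crossed, and the exponential decay persists. The rotated integral is holomorphic near $w>0$, so the boundary value in (4) can be taken inside it. We have proved the following result.

**Theorem 1.** *Let $\beta=2\theta=2a/b$, $n\ge\max(p,b)$ and $\Lambda>0$. With $\mathcal D$ from (15), define the rational function*

$$\mathcal R=\frac{\mathcal DF}F,\qquad F=\prod_{i=1}^b\frac{r_i^{\theta(n+1)-1}}{\det(1-wr_i\Lambda)^\theta}\prod_{l=1}^a\frac{\det(1-ws_l\Lambda)}{s_l^{\,n+1-1/\theta}}.$$

*Then, for $w\notin[0,\infty)$,*

$$\begin{aligned}\Phi(w)=C\int_{\mathbb R_+^b}&d^br\;r_1\,|\Delta(r)|^\beta\prod_{i=1}^b\frac{r_i^{\theta(n+1)-1}e^{-\theta r_i}}{\det(1-wr_i\Lambda)^\theta}\\ \times{}&\oint_{|s_l|=1}|\Delta(s)|^{4/\beta}\,\mathcal R\,\prod_{l=1}^as_l^{\,b-n}e^{s_l}\det(1-ws_l\Lambda)\frac{ds_l}{2\pi\mathrm is_l},\end{aligned}\tag{26}$$

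*where the principal branch is taken for each factor $(1-wr_i\Lambda_j)^\theta$, and*

$$C=(-1)^{ab}\theta^{an}\prod_{i=1}^b\frac{\Gamma(1+\theta)}{\Gamma(\theta(n+i))\Gamma(1+i\theta)}\prod_{j=1}^a\frac{\Gamma(1+1/\theta)\,\Gamma(n+1+(j-1)/\theta)}{\Gamma(1+j/\theta)}.\tag{27}$$

*For $x>0$, the quantity $\pi px\,S_\beta(x)$ is the imaginary part of (26) at $w=1/x$, integrated along $r_i=e^{\mathrm i\pi/4}y_i$ with $y_i>0$. On these rays $|\Delta(r)|^\beta$ means $e^{\mathrm i\pi\beta b(b-1)/8}|\Delta(y)|^\beta$. All integrals converge absolutely.*

The $s$-integral is a finite sum, because only the terms of $Ue^{\sum s_l}$ of total degree $an$ in $s$ contribute. Thus $b$ integrations remain. No principal values occur, and the $\Lambda_j$ may coincide.

The finitely many sizes $p\le n<b$ are reached by a limit. Replace $n$ by $n+1$ and begin the recursion of Sec. 2.1 with an extra eigenvalue $\Lambda_0\to\infty$. At each later step one diagonal entry diverges, and the other eigenvalues converge to those of the complementary $n\times n$ block. By bounded convergence, $\Phi$ tends to its value for the original $n$ and $\Lambda$. Repeating this $b-n$ times expresses $\Phi$ as a limit of (26).

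### 4.2 Classical and even Dyson indices

We have $\partial_\mu F=c_\mu\psi(t_\mu)F$ with

$$\psi(t)=\frac{n+1-1/\theta}t+\sum_{j=1}^p\frac{w\Lambda_j}{1-w\Lambda_jt}.$$

In terms of the divided differences $\psi[\cdots]$,

$$\mathcal R=\begin{cases}\tfrac14\big(\psi[r_1,s]\,\psi[r_2,s]-\psi[r_1,r_2,s,s]\big),&\beta=1,\\[2pt] \psi[r,s],&\beta=2,\\[2pt] 4\,\psi[r,s_1]\,\psi[r,s_2]+2\,\psi[r,r,s_1,s_2],&\beta=4.\end{cases}\tag{28}$$

Indeed, $\mathcal D$ has order at most two in these cases and annihilates constants. The part of $\mathcal R$ of highest degree in $\psi$ is given by (16). The linear part is read off from (21) for $\psi\propto1/t$, and follows for the other partial fractions by translation invariance.

For $\beta=1$ we get $C=1/2$. The integrand is then that of the direct approach in [1, Sec. 4.2.2] at $x_0=x_1=1/w$, multiplied by $r_1$.

For even $\beta$ we have $b=1$, and the integrand is meromorphic in $r$. The imaginary part in (4) compares the rays $\arg r=\pm\pi/4$. Hence $-px\,S_\beta(x)$ is the sum of the residues at the points $r=x/\Lambda_j$. So $S_\beta(x)$ is a combination of the exponentials $e^{-\beta x/2\Lambda_j}$ with coefficients rational in $x$.

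## 5 The least number of integrals

We specify a class of formulas in Sec. 5.1, bound their dimension from below in Sec. 5.2, and show in Sec. 5.3 that the bound is attained. The sizes $p\le n$ are fixed. For rational $\beta$ we take $\theta=a/b$ in lowest terms. For irrational $\beta$ we set $b=\infty$.

### 5.1 Representations of product type

The correlation functions of up to $k$ points are encoded in

$$\Phi_k(w_1,\dots,w_k)=\sum_{m_1,\dots,m_k\ge0}w_1^{m_1}\cdots w_k^{m_k}\;\mathbb E\big[\tau_{m_1}(\lambda)\cdots\tau_{m_k}(\lambda)\big].\tag{29}$$

This is the averaged product of $k$ traces as in (3), expanded as a formal power series in $\Lambda$.

A *$d$-fold representation* of $\Phi_k$ consists of the following data:

- a finite-dimensional commutative $\mathbb C$-algebra $\mathfrak E$ with unit;
- a series $\varphi(x)=1+\sum_{m\ge1}\varphi_mx^m$, where $\varphi_m\in\mathfrak E[t_1,\dots,t_d]$ has degree $O(m)$;
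- linear functionals $\rho_w$ on $\mathfrak E[t_1,\dots,t_d]$, for $w$ in a nonempty open subset of $\mathbb C^k$.

We require that, coefficient by coefficient in $\Lambda$,

$$\Phi_k(w)=\rho_w\big(\varphi(\Lambda_1)\cdots\varphi(\Lambda_p)\big).\tag{30}$$

All data may depend on $\beta$, $n$ and $p$.

The functional $\rho_w$ stands for $d$ integrations against any weight or distribution, along any contour. For instance, $\varphi(x)=\prod_\alpha(1-t_\alpha x)^{e_\alpha}$ produces arbitrary powers of $d$ characteristic polynomials of $\Lambda$.

The algebra $\mathfrak E$ accounts for Grassmann variables and finite sums. Multiplying $\varphi$ by $1+\epsilon y(x)$, with $\epsilon^2=0$, inserts a trace $\sum_jy(\Lambda_j)$. Direct sums of algebras give sums of such formulas. After rescaling the integration variables by $w$, the twofold integrals of [1] are of this type with $d=2$, and (26) is of this type with $d=b$. A sum of residues at the points $1/\Lambda_j$ counts as one integration.

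### 5.2 Lower bound

We compare ranks, as in the classical catalecticant bound for sums of powers.

We need the generalized Laguerre polynomials $\ell_\kappa=e^{-B}P_\kappa$ of Lassalle and of Baker and Forrester [20, Sec. 4]. Each $\ell_\kappa-P_\kappa$ is a combination of the $P_\nu$ with $\nu\subsetneq\kappa$, and

$$I_N(\ell_\kappa\ell_\nu)=\begin{cases}h_\kappa\,(n)_\kappa(N)_\kappa,&\nu=\kappa,\\0,&\nu\ne\kappa.\end{cases}\tag{31}$$

Here $h_\kappa>0$ depends only on $\kappa$ and $\theta$. These facts are known for the weight $u$ in $N$ variables. They hold in $\mathrm{Sym}$ for all $N$ and $n$, because everything is polynomial in these parameters.

Let $V_e\subset\mathrm{Sym}$ be the span of the products $g_{m_1}\cdots g_{m_e}$ with $m_i\ge0$. Then $V_eV_e\subset V_{2e}$. By the Cauchy identity, $V_e$ is also the span of the $P_\kappa$ with at most $e$ rows.

Set $w=1$ in $\Pi$. Its coefficients at the monomial symmetric functions of $\Lambda$ form a basis of $V_p$. So each symmetric polynomial $q(\lambda)$ determines a linear functional $J_q$ on $V_p$ by $J_q(\Pi)=\mathbb E\,q(\lambda)$.

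Suppose (30) holds, and let $\chi:\mathrm{Sym}\to\mathfrak E[t]$ be the algebra homomorphism $g_m\mapsto\varphi_m$. Then

$$\sum w_1^{m_1}\cdots w_k^{m_k}J_{\tau_{m_1}\cdots\tau_{m_k}}=\rho_w\circ\chi\qquad\text{on }V_p,$$

and the sum is finite on each element. Thus $J_q$ annihilates $V_p\cap\ker\chi$ whenever $q$ is a product of at most $k$ power sums. By (12), the coefficient of $N^j$ in $I_N$ is a combination of such functionals with $j$ factors. Therefore

$$I_Nf=O(N^{k+1})\qquad\text{for all }f\in V_p\cap\ker\chi .\tag{32}$$

Put $e=\min(kb,\lfloor p/2\rfloor)$. We show that $\chi$ is injective on $V_e$. Suppose $0\ne f\in V_e$ and $\chi f=0$. Choose $\kappa$ of maximal size with a nonzero coefficient $\alpha_\kappa$ in the Jack expansion of $f$.

The product $f\ell_\kappa$ is a polynomial in $N$ with coefficients in $V_p\cap\ker\chi$. Expanding $f$ in Laguerre polynomials leaves its coefficients of top degree unchanged. So (31) and (32) give

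$$\alpha_\kappa h_\kappa\,(n)_\kappa(N)_\kappa=I_N(f\ell_\kappa)=O(N^{k+1}).$$

Here $(n)_\kappa>0$, because $\kappa$ has at most $n$ rows. The order of vanishing of $(N)_\kappa$ at $N=0$ is the number of boxes $(i,j)\in\kappa$ with $j-1=\theta(i-1)$. For irrational $\theta$ the only such box is $(1,1)$. For $\theta=a/b$ they are among the boxes $(1+lb,1+la)$ with $l\ge0$, of which only $k$ lie in the first $kb$ rows. In both cases the order is at most $k$, a contradiction.

The elements of $V_e$ of degree at most $m$ form a space whose dimension grows like $m^e$. The map $\chi$ embeds it into the polynomials of degree $O(m)$ in $\mathfrak E[t_1,\dots,t_d]$, a space of dimension $O(m^d)$. Hence $d\ge e$.

### 5.3 Attaining the bound

Let $\theta=a/b$, and let $\iota$ be the evaluation (8) with $kb$ variables $r_i$ and $ka$ variables $s_l$. Take

$$t=r,\qquad\mathfrak E=\mathbb C[s]/(s_1^{p+1},\dots,s_{ka}^{p+1}),\qquad\varphi(x)=\prod_l(1-xs_l)\prod_i(1-xr_i)^{-\theta}.$$

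Elements of $\iota V_p$ have degree at most $p$ in each $s_l$. Thus $\chi$ and $\iota$ have the same kernel on $V_p$.

For $\theta>0$, the kernel of $\iota$ is spanned by the $P_\kappa$ containing the box $(kb+1,ka+1)$ [12, Theorem 2]. It is therefore annihilated by the linear map $P_\kappa\mapsto(n)_\kappa\,\iota P_\kappa$. By (2) and the Cauchy identity, this map sends $\Pi$ to the formal series

$$\mathbb E\prod_{j=1}^n\frac{\prod_l(1-s_l\lambda_j)}{\prod_i(1-r_i\lambda_j)^\theta}.$$

Divide the variables into $k$ groups, each with $b$ of the $r$'s and $a$ of the $s$'s. Apply $n+\theta^{-1}r\partial_r$ for one $r$ in each group. Then set all variables of the $i$-th group equal to $w_i$. Since $a=\theta b$, the result is $\Phi_k(w)$.

So $\Phi_k(w)$ is the value on $\Pi$ of a functional that vanishes on $V_p\cap\ker\chi$. This functional factors through $\chi$, which provides $\rho_w$. We have proved our second result.

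**Theorem 2.** *Fix $p\le n$ and $k\ge1$. Let $d_k$ be the least $d$ for which $\Phi_k$ has a $d$-fold representation.*

1. *If $\beta=2a/b$ with $a,b$ coprime, then $\min(kb,\lfloor p/2\rfloor)\le d_k\le kb$. In particular, $d_k=kb$ whenever $p\ge2kb$.*
2. *If $\beta$ is irrational, then $d_k\ge\lfloor p/2\rfloor$.*

## 6 Summary

Within the class (30), the number of integrals needed for the one-point function stays bounded in the matrix size exactly when $\beta$ is rational. For $p\ge2b$ this number is the denominator $b$ of $\beta/2$, and the explicit formula (26) attains it. The single contour integral of the complex case and the twofold integral of the real case are the instances $b=1$ and $b=2$.

For $k$ points the corresponding number is $kb$. When $k\ge2$, our upper bound is an existence statement for formal expansions, and we have not derived a convergent formula like (26). The exact minimum for $p<2kb$ and for irrational $\beta$ is also left open.
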